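# Lanford's theorem for hard-sphere mixtures without collision trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ampatzoglou, Miller and Pavlović proved that the BBGKY hierarchy of a mixture of two hard-sphere gases converges to the Boltzmann hierarchy, uniformly in time and over separated positions. We give a short proof that examines only one collision. The supremum of the error over positions satisfies a closed linear integral inequality in the velocities, and Fatou's lemma finishes the argument. The geometric input is that the times at which a new particle can cause a recollision lie in a few short intervals. The same inequality gives the rate $O(\epsilon^r)$ for every $r$ below the Hölder exponent of chaotic data.

## 1. Introduction

### Known results

Lanford [14] derived the Boltzmann equation from identical hard spheres for short times. The shortest proofs I know are versions of his argument; see [16, 8], and Ukai's Cauchy–Kovalevskaya formulation [17]. As summarized in the 2026 survey [7], the argument expands both hierarchies in collision histories, bounds the series, discards the histories with recollisions, and passes to the limit term by term. Uniform and quantitative versions [11, 15, 10, 6] add cutoffs and a stability analysis of the histories. Deng, Hani and Ma [9] reach long times for one species by a much more elaborate expansion.

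For two species with different masses and diameters, the theorem is due to Ampatzoglou, Miller and Pavlović [2, Theorem 5.1]. Their Theorem 5.2 states propagation of chaos, with a rate for Hölder data. Their proof [2, §§6–9] follows [11]. It uses six truncation parameters, two families of pseudo-trajectories, and a Jacobian estimate for the scattering map.

### What is new

Section 3 proves the theorem of [2] in a stronger norm, under a weaker continuity hypothesis, and on any time interval where the a priori bounds hold. It rests on two observations.

1. **Only the creation time needs to be varied.** Fix all velocities and the impact direction. The bad times for adding a particle then form a small set, with a bound independent of the positions (Lemma 2).
2. **The estimate therefore closes after one collision.** We may take the supremum over positions in Duhamel's formula (Lemma 3).

Compared with the classical argument, there are no collision histories, no pseudo-trajectories and no induction on the number of collisions. Nor is there any cutoff in energy, relative velocity, angle or time spacing. Uniformity over unbounded sets of positions needs no extra step.

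Section 4 proves the rate stated in [2, Theorem 5.2] for the full range of exponents. The final estimate displayed in the arXiv version of [2] does not cover that range. In its notation it contains $\delta+\eta^{(d-1)/2}$ with $\epsilon\ll\eta^2\delta$, which limits the exponent to $(d-1)/(d+3)$.

### Borrowed ideas

The time-dependent Gaussian weights are classical [17, 11]. Working on configurations with a collision-free past, and continuing as long as the a priori bounds hold, go back to [13, 4]; see also [10, 6]. Integration over collision times and over singular relative velocities is used inside tree expansions in [15, 5]. Taking an upper limit and then applying a uniqueness argument is in the spirit of [3]. The estimate on conditioned data follows [11, Chapter 6]. All estimates used below are proved here.

## 2. Setting and results

### The hierarchies

Let $d\ge2$. Species $\alpha\in\{1,2\}$ consists of $N_\alpha$ spheres of mass $m_\alpha>0$ and diameter $\epsilon_\alpha$. The scaling is
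$$N_1\epsilon_1^{d-1}=c_1,\qquad N_2\epsilon_2^{d-1}=c_2,\qquad \epsilon_1=b\epsilon_2,$$
with $c_1,c_2,b>0$ fixed. Put
$$\epsilon_{\alpha\beta}=\tfrac12(\epsilon_\alpha+\epsilon_\beta),\qquad c_{\alpha\beta}=N_\beta\epsilon_{\alpha\beta}^{d-1},\qquad \epsilon=\max_\alpha\epsilon_\alpha,\qquad N=\min_\alpha N_\alpha .$$
The $c_{\alpha\beta}$ are constants: $c_{\alpha\alpha}=c_\alpha$, $c_{12}=c_2(\frac{1+b}2)^{d-1}$ and $c_{21}=c_1(\frac{1+1/b}2)^{d-1}$.

A configuration of $s$ particles is $(X,V)=(x_1,\dots,x_s,v_1,\dots,v_s)$. **Each velocity $v_i$ carries the label $\alpha_i$ of its species**, which we suppress. Let $s_\alpha$ be the number of labels equal to $\alpha$.

We regard a family $(f^{(s_1,s_2)})$ as one function $f(X,V)$, by sorting the particles by species and keeping their order within each species. No symmetry is assumed. In [2] only $s_1,s_2\ge1$ occur; the hierarchies below may be read with or without this restriction. Write
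$$E(V)=\sum_i m_{\alpha_i}|v_i|^2,\qquad H(V)=s+E(V),\qquad \Delta_s(\rho)=\{X:\ |x_i-x_j|>\rho\text{ for }i\ne j\}.$$

A *collision parameter* $\xi=(i,\beta,\zeta,\omega,w)$ consists of an index $i\le s$, a species $\beta$, a sign $\zeta=\pm1$, a direction $\omega\in S^{d-1}$, and a velocity $w$ with label $\beta$. We integrate over it with the positive measure
$$\int F\,\pi_V(d\xi)=\sum_{i,\beta,\zeta}c_{\alpha_i\beta}\int_{\mathbb R^d}\int_{S^{d-1}}F\;\big((w-v_i)\cdot\omega\big)_+\,d\omega\,dw .$$
For $\zeta=-1$ (loss) put $(v_i',w')=(v_i,w)$. For $\zeta=+1$ (gain) put
$$v_i'=v_i+a\big((w-v_i)\cdot\omega\big)\omega,\qquad w'=w-(2-a)\big((w-v_i)\cdot\omega\big)\omega,\qquad a=\frac{2m_\beta}{m_{\alpha_i}+m_\beta}.$$
Let $V^\xi$ be $V$ with $v_i$ replaced by $v_i'$ and $w'$ appended. For both signs,
$$E(V^\xi)=E(V)+m_\beta|w|^2,\qquad |w'-v_i'|=|w-v_i|,\qquad \zeta\omega\cdot(w'-v_i')=-\omega\cdot(w-v_i). \tag{1}$$

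With $X^\xi=(X,\,x_i+\zeta\epsilon_{\alpha_i\beta}\omega)$ and $X^{[i]}=(X,x_i)$, the collision operators of [2] are
$$\mathcal C_Nf(X,V)=\int\zeta\Big(1-\frac{s_\beta}{N_\beta}\Big)_+f(X^\xi,V^\xi)\,\pi_V(d\xi),\qquad \mathcal Cf(X,V)=\int\zeta\,f(X^{[i]},V^\xi)\,\pi_V(d\xi).$$

Given $(t,X,V)$, write $X_\tau=X-(t-\tau)V$, with components $x_i(\tau)$. The mild Boltzmann hierarchy is
$$f(t,X,V)=f_0(X_0,V)+\int_0^t\mathcal Cf(\tau,X_\tau,V)\,d\tau. \tag{2}$$
The mild BBGKY hierarchy is
$$f_N(t)=\mathbf T^tf_{N,0}+\int_0^t\mathbf T^{t-\tau}\mathcal C_Nf_N(\tau)\,d\tau .$$
Here $\mathbf T^t$ is composition with the backward hard-sphere flow, and gives $0$ where that flow is undefined. The function $f_N$ vanishes if two spheres overlap or if some $s_\alpha>N_\alpha$.

The collision operators evaluate functions on null sets. We therefore use everywhere-defined Borel functions and read all equations pointwise. The appendix checks that this gives the $L^\infty$ solutions of [2].

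Call $(t,X,V)$ *free* if $|x_i(\tau)-x_j(\tau)|>\epsilon_{\alpha_i\alpha_j}$ for all $i\ne j$ and $0\le\tau<t$. Contact at time $t$ is allowed. The backward trajectory of a free point is straight, so at such a point
$$f_N(t,X,V)=f_{N,0}(X_0,V)+\int_0^t\mathcal C_Nf_N(\tau,X_\tau,V)\,d\tau. \tag{3}$$

### Weights

For functions of the velocities alone, define the positive operators
$$Kh(V)=\int h(V^\xi)\,\pi_V(d\xi),\qquad \mathcal Ih(t,V)=\int_0^tKh(\tau,V)\,d\tau .$$
Given $\gamma>0$, $\mu\in\mathbb R$ and $\lambda\ge0$, put, for $\lambda t<\gamma$,
$$\Phi_t(V)=e^{-(\mu-\lambda t)s-(\gamma-\lambda t)E(V)}=\prod_i\phi_t(v_i),$$
where $\phi_t$ is the case $s=1$. By (1), $\Phi_t(V^\xi)=\Phi_t(V)\phi_t(w)$. Hence
$$\partial_t\Phi_t=\lambda H\Phi_t,\qquad K\Phi_t=\Phi_t\sum_i\nu_t(v_i),\qquad\text{where }\ \nu_t(v)=\int\phi_t(w)\,\pi_v(d\xi). \tag{4}$$
Call $(\lambda,T)$ *admissible* if $0<\lambda T<\gamma$ and $\nu_T(v)\le\frac\lambda2H(v)$ for every labelled velocity $v$. The pair chosen in [2] is admissible; see the appendix.

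**Lemma 1.**

(a) Admissible pairs exist. For any such pair, $\mathcal I\Phi\le\frac12\Phi$ on $[0,T]$.

(b) For an admissible pair and data bounded by $M\Phi_0$, each hierarchy has a unique solution on $[0,T]$ bounded by a multiple of $\Phi_t$. This solution is bounded by $2M\Phi_t$.

(c) Suppose that $\Gamma>0$, that $\mathcal I\Gamma\le q\Gamma$ with $q<1$, and that $h\ge0$ is bounded by a multiple of $\Gamma$. If $h\le\delta\Gamma+\mathcal Ih$, then $h\le\frac{\delta}{1-q}\Gamma$.

*Proof.* (a) Fix $\lambda T=\gamma/2$. Then $\nu_T$ does not depend on $\lambda$ and is $O(1+|v|)$, so any large $\lambda$ works. For an admissible pair, $\nu_t\le\nu_T$ and (4) give $K\Phi_t\le\frac12\partial_t\Phi_t$. Integrate in time.

(b) If $|F|\le\Phi_\tau$, then $|\mathcal C_NF|$ and $|\mathcal CF|$ are at most $\frac12\partial_\tau\Phi_\tau$. This bound depends only on $s$ and $E$, so both flows preserve it. Each Duhamel map is therefore a $\frac12$-contraction in the norm $\sup|F|/\Phi$.

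(c) The finite number $S=\sup h/\Gamma$ satisfies $S\le\delta+qS$. ∎

### Results

For a fixed list of $s$ labels and $\rho>0$, put
$$D_N(s,\rho)=\sup_{0\le t\le T}\ \sup_{X\in\Delta_s(\rho)}\ \int_{\mathbb R^{ds}}|f_N-f|(t,X,V)\,dV .$$

**Theorem 1.** Let $T>0$ be arbitrary, and let $f_N$ and $f$ solve the two hierarchies on $[0,T]$. Assume:

- **(H1)** $|f_N|,|f|\le Me^{-\mu s-\gamma E(V)}$ for some fixed $M,\gamma>0$ and $\mu\in\mathbb R$.
- **(H2)** $f_{N,0}\to f_0$ uniformly on $\Delta_s(\rho)\times\mathbb R^{ds}$, for every $s$ and $\rho>0$.
- **(H3)** $f_0(\cdot,V)$ is uniformly continuous for every $V$.

Then $D_N(s,\rho)\to0$ as $N\to\infty$, for every $s$ and $\rho>0$.

This contains [2, Theorem 5.1]. That theorem assumes data uniformly bounded by a multiple of $\Phi_0$, together with (H2) and a stronger form of (H3). On its time interval, Lemma 1(b) gives (H1) with parameters $\mu-\lambda T$ and $\gamma-\lambda T$. Its conclusion is that $\int\varphi(V)(f_N-f)\,dV\to0$ uniformly on $[0,T]\times\Delta_s(\rho)$ for each $\varphi\in C_c$. This integral is bounded by $\|\varphi\|_\infty D_N(s,\rho)$.

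A one-particle function $g(x,v)$ is a pair of functions, one for each species. Write $g^\otimes(X,V)=\prod_ig(x_i,v_i)$. The Boltzmann system for the mixture, with the constants $c_{\alpha\beta}$, is $(\partial_t+v\cdot\nabla_x)g=\mathcal C(g\otimes g)$.

**Theorem 2.** Let $(\lambda,T)$ be admissible and let $|g_0|\le\frac14\phi_0$.

(i) The Boltzmann system has a unique mild solution on $[0,T]$ with data $g_0$ and $|g|\le\frac12\phi_t$. The solution of (2) with data $g_0^\otimes$ is $f=g^\otimes$. So for such data the limit in Theorem 1 is $g^\otimes$.

(ii) Suppose also that both components of $g_0$ are probability densities, and that $|g_0(x,v)-g_0(y,v)|\le L|x-y|^{r_0}$ with $0<r_0\le1$. Let $f_{N,0}$ be the marginals of the $(N_1,N_2)$-particle density $g_0^\otimes$ conditioned on having no overlap. Then
$$D_N(s,\rho)=O(\epsilon^r)\qquad\text{for all } s,\ \rho>0\text{ and }0<r<r_0 .$$

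This contains [2, Theorem 5.2], whose size hypothesis implies $|g_0|\le\phi_0/(2e)$.

## 3. Proof of Theorem 1

Fix $\sigma\ge\epsilon$. Call $(t,X,V)$ *good* if it is free and $X_0\in\Delta_s(\sigma)$. This is a condition on each pair of particles. Call $V$ *distinct* if its velocities are pairwise different as vectors.

### One collision

The *new velocities* of $\xi$ are $w$ in the loss case, and $v_i',w'$ in the gain case. With $u$ ranging over them, put
$$\Lambda(V,\xi)=\frac1{|w-v_i|}+\sum_{j\le s,\ j\ne i}\ \sum_u\frac4{\operatorname{dist}\big(v_i-v_j,\ \mathbb R(u-v_j)\big)} .$$
This does not depend on the positions or on $N$.

**Lemma 2.**

(a) Let $(t,X,V)$ be good and $(w-v_i)\cdot\omega>0$. The set of $\tau\in(0,t)$ for which $(\tau,X_\tau^\xi,V^\xi)$ is not good has measure at most $\sigma\Lambda(V,\xi)$.

(b) If $V$ is distinct, then for $\pi_V$-almost every $\xi$, the list $V^\xi$ is distinct and $\Lambda(V,\xi)<\infty$.

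*Proof.* (a) Two old particles that keep their velocities stay on their old lines, so that pair remains good. Two kinds of pairs are left.

*The colliding pair.* By (1), its squared distance at time $\tau-\theta$, for $\theta\ge0$, is
$$|\zeta\epsilon_{\alpha_i\beta}\omega-\theta(w'-v_i')|^2\ge\epsilon_{\alpha_i\beta}^2+\theta^2|w-v_i|^2 .$$
So this pair can fail only if $\tau\le\sigma/|w-v_i|$.

*A particle with new velocity $u$, and an old particle $j\ne i$.* The first is within $\epsilon$ of $x_i(\tau)$ at time $\tau$. If the pair fails, its distance is at most $\sigma$ at some time $\tau-\theta$, so
$$|x_i(\tau)-x_j(\tau)-\theta(u-v_j)|\le2\sigma .$$
The orthogonal projection $\Pi$ onto $(u-v_j)^\perp$ removes $\theta$:
$$|\Pi(x_i(\tau)-x_j(\tau))|\le2\sigma .$$
This vector is affine in $\tau$, with speed $|\Pi(v_i-v_j)|=\operatorname{dist}(v_i-v_j,\mathbb R(u-v_j))$. So $\tau$ lies in an interval of length at most $4\sigma$ divided by that speed. Summing over the pairs proves (a).

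(b) Each new velocity has the form
$$u=v_i+L_\omega(w-v_i),\qquad L_\omega\in\{\,I,\ \ a\,\omega\otimes\omega,\ \ I-(2-a)\,\omega\otimes\omega\,\}. \tag{5}$$
These matrices are symmetric. For a unit vector $e$, we have $L_\omega e\ne0$ unless $\omega$ is parallel or perpendicular to $e$. Since $d\ge2$, we may take $e\perp v_i-v_j$. Then
$$e\cdot(u-v_j)=L_\omega e\cdot(w-v_i)\ne0\quad\text{for almost every }(\omega,w).$$
For these parameters, $u-v_j$ and $v_i-v_j$ are linearly independent. Also $|w'-v_i'|=|w-v_i|\ne0$ almost everywhere. ∎

By (b), the value of $Kh$ at a distinct $V$ depends only on the values of $h$ at distinct lists. From now on, all inequalities between functions of $V$, including those in Lemma 1(c), are read for distinct $V$ only.

### A closed inequality

For $s$-particle positions, write $Y\sim X$ if $\max_i|x_i-y_i|\le s\epsilon$. Define
$$h_N(t,V)=\sup\big\{|f_N(t',X,V)-f(t',Y,V)|:\ 0\le t'\le t,\ \ (t',X,V)\text{ good},\ \ Y\sim X\big\}.$$
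The sets $\{h_N>c\}$ are projections of Borel sets. Such sets are universally measurable [12, Theorem 21.10], so the integrals below are defined.

**Lemma 3.** Suppose that $|f_N|,|f|\le M\Phi_t$ on $[0,T]$, where $0\le\lambda T<\gamma$. Then
$$h_N(t,V)\le h_N(0,V)+M\Phi_t(V)R_N(V)+\mathcal Ih_N(t,V), \tag{6}$$
where
$$R_N(V)=\int\Big(\frac{sT}N+2\min\{T,\sigma\Lambda(V,\xi)\}\Big)\phi_T(w)\,\pi_V(d\xi).$$
Moreover, for $\sigma<\rho$ and with $C_s$ independent of $N$, $\sigma$ and $\rho$,
$$D_N(s,\rho)\le\int h_N(T,V)\,dV+C_s(\sigma/\rho)^{d-1}. \tag{7}$$

*Proof.* Let $(t,X,V)$ be good and $Y\sim X$. Subtract (2) at $Y$ from (3) at $X$.

The initial terms differ by at most $h_N(0,V)$, because $(0,X_0,V)$ is good and $Y_0\sim X_0$. The factor $(1-s_\beta/N_\beta)_+$ differs from $1$ by at most $s/N$, and replacing it by $1$ gives the first term of $R_N$. What remains is at most
$$\int\!\!\int_0^t\big|f_N(\tau,X_\tau^\xi,V^\xi)-f(\tau,Y_\tau^{[i]},V^\xi)\big|\,d\tau\,\pi_V(d\xi).$$
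Here $Y_\tau^{[i]}\sim X_\tau^\xi$, since the tolerance has grown to $(s+1)\epsilon$.

If $(\tau,X_\tau^\xi,V^\xi)$ is good, the integrand is at most $h_N(\tau,V^\xi)$. Otherwise it is at most $2M\Phi_t(V)\phi_T(w)$. By Lemma 2(a), the second case occupies a set of times of measure at most $\min\{T,\sigma\Lambda\}$. This bounds $|f_N(t,X,V)-f(t,Y,V)|$ by the right side of (6). That side is nondecreasing in $t$, so (6) follows.

For (7), let $X\in\Delta_s(\rho)$. If $(t,X,V)$ is good, then $|f_N-f|\le h_N(T,V)$. If not, some $v_i-v_j$ lies in the cone of half-angle $\arcsin(\sigma/\rho)$ about $x_i-x_j$. Under the Gaussian weight $\Phi_T\,dV$, the direction of $v_i-v_j$ is uniform. So these $V$ contribute at most $C_s(\sigma/\rho)^{d-1}$. ∎

### The limit

By (H2), we can choose $\sigma=\sigma_N\ge\epsilon$ tending to $0$ so slowly that, for every $s$,
$$\sup_{\Delta_s(\sigma_N)\times\mathbb R^{ds}}|f_{N,0}-f_0|\to0 .$$
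Together with (H3), this gives $h_N(0,V)\to0$.

By (H1), Lemma 3 applies with $\lambda=0$. Lemma 2(b) and dominated convergence give $R_N(V)\to0$. Put $h=\limsup_Nh_N$. Since $h_N\le2M\Phi_0$, Fatou's lemma in (6) yields
$$0\le h\le2M\Phi_0,\qquad h\le\mathcal Ih. \tag{8}$$

Now take an admissible pair $(\lambda,T_0)$ for $\gamma,\mu$. Lemma 1(c), with $\Gamma=\Phi$ and $\delta=0$, shows that $h=0$ up to time $\min\{T,T_0\}$. If $T_0<T$, then $h(T_0+\cdot)$ again satisfies (8). After finitely many steps, $h=0$ on $[0,T]$.

Thus $h_N(T,V)\to0$ for every distinct $V$. By dominated convergence, the right side of (7) tends to $0$. This proves Theorem 1. ∎

## 4. Proof of Theorem 2

### Part (i)

The mild Boltzmann system is $g=g_0(x-tv,v)+\mathcal B(g,g)$, where
$$\mathcal B(g,\tilde g)(t,x,v)=\int_0^t\mathcal C(g\otimes\tilde g)(\tau,x-(t-\tau)v,v)\,d\tau .$$
In the norm $\|g\|=\sup|g|/\phi_t$, Lemma 1(a) with $s=1$ gives $\|\mathcal B(g,\tilde g)\|\le\frac12\|g\|\|\tilde g\|$. So the right side of the equation maps the ball $\|g\|\le\frac12$ into itself and is a $\frac12$-contraction there.

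Each function $\tau\mapsto g(\tau,x_i(\tau),v_i)$ is absolutely continuous, with derivative $\mathcal C(g\otimes g)$. By the product rule, $g^\otimes$ solves (2). It is the unique solution by Lemma 1(b). ∎

### Part (ii)

We take $\sigma=\epsilon$, estimate the two source terms in (6), and apply Lemma 1(c) with a weight that dominates them. Throughout, $N$ is large, and constants $C$ do not depend on $N$, $s$ or the configuration.

Put $\kappa=1-r/r_0\in(0,1)$. With $B\ge0$ to be chosen, define
$$P(V)=\sum_{i<j}|v_i-v_j|^{-r},\qquad \Theta_t=\sum_{k=1}^s\Theta_t^k,\qquad \Theta_t^k(V)=e^{Bt}\phi_t(v_k)^\kappa\prod_{l\ne k}\phi_t(v_l).$$
The function $P$ accounts for recollisions. The function $\Theta$ is needed because the Hölder bound on $g_0$ carries no Gaussian weight.

**Step 1: the data.** Let $\mathcal Z_{\mathbf n}$ be the probability that $\mathbf n=(n_1,n_2)$ independent particles with laws $g_0$ do not overlap. Write $\mathbf N=(N_1,N_2)$ and $\mathbf s=(s_1,s_2)$.

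The spatial densities are bounded, so one particle overlaps a given sphere with probability at most $C_0\epsilon^d$. Put $p=C_0\epsilon^d(N_1+N_2)$. Then $p=O(\epsilon)$, so we may assume $p\le\frac12$. Adding a particle, up to the total $\mathbf N$, multiplies $\mathcal Z_{\mathbf n}$ by a factor in $[1-p,1]$.

For non-overlapping $X$ and $\mathbf s\le\mathbf N$, we have $f_{N,0}=f_0\,Q(X)/\mathcal Z_{\mathbf N}$. Here $Q(X)$ is the probability that the remaining particles overlap neither each other nor $X$.

Consider the event that a given remaining particle overlaps $X$ while the other remaining particles are mutually disjoint. By independence, its probability is at most $sC_0\epsilon^d\cdot2\mathcal Z_{\mathbf N-\mathbf s}$. A union bound gives $(1-2sp)\mathcal Z_{\mathbf N-\mathbf s}\le Q\le\mathcal Z_{\mathbf N-\mathbf s}$, and hence
$$1-2sp\le Q/\mathcal Z_{\mathbf N}\le(1-p)^{-s}\le\min\{2^s,\ 1+2^ssp\}.$$

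Since $f_0\le4^{-s}\Phi_0$, we obtain $f_{N,0}\le\Phi_0$ everywhere, and $|f_{N,0}-f_0|\le C\epsilon\Phi_0$ on $\Delta_s(\epsilon)$. The last bound also holds if some $s_\alpha>N_\alpha$, since then $f_{N,0}=0$ and $f_0\le4^{-N}\Phi_0$. By Lemma 1(b), Lemma 3 applies with $M=2$.

Next,
$$|g_0(x,v)-g_0(y,v)|\le\min\{L|x-y|^{r_0},\phi_0(v)\}\le C|x-y|^r\phi_0(v)^\kappa .$$
Changing one factor at a time gives $|f_0(X,V)-f_0(Y,V)|\le C(s\epsilon)^r4^{1-s}\Theta_0(V)$ for $Y\sim X$. Therefore
$$h_N(0,\cdot)\le C\epsilon^r(\Phi_0+\Theta_0). \tag{9}$$

**Step 2: one singular integral.** Let $c>0$ and let $u$ be a new velocity. Uniformly in $v_i,z\in\mathbb R^d$ and in unit vectors $e$,
$$\iint|e\cdot(u-z)|^{-r}\exp(-c|w|^2)\,dw\,d\omega\le C. \tag{10}$$
Indeed, by (5), $e\cdot(u-z)$ equals $L_\omega e\cdot w$ plus a term independent of $w$. Since $r<1$, the $w$-integral is at most $C|L_\omega e|^{-r}$. Choose a unit vector $e'\perp e$. As $|e-(e\cdot\omega)\omega|\ge|e'\cdot\omega|$, all three matrices in (5) satisfy
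$$|L_\omega e|\ge\min\{a|e\cdot\omega|,\ |e'\cdot\omega|\}.$$
Both $|e\cdot\omega|^{-r}$ and $|e'\cdot\omega|^{-r}$ are integrable on the sphere, which proves (10).

We use (10) twice. First, for a unit vector $e\perp v_i-v_j$, computing the area of a parallelogram in two ways gives
$$|u-v_j|\,\operatorname{dist}\big(v_i-v_j,\mathbb R(u-v_j)\big)\ge|v_i-v_j|\,|e\cdot(u-v_j)| .$$
Fix such a vector $e_{ij}$ for each pair. By (1), all the velocities involved are bounded by $C\big(H(V)(1+|w|^2)\big)^{1/2}$. Hence
$$|w-v_i|\,\Lambda^r\le CH(V)(1+|w|^2)\Big(1+\sum_{j\ne i}\sum_u|v_i-v_j|^{-r}\,|e_{ij}\cdot(u-v_j)|^{-r}\Big).$$
Now use (10), together with $\min\{T,\epsilon\Lambda\}\le T^{1-r}\epsilon^r\Lambda^r$, $1/N\le C\epsilon$ and $s\le H$. The result is
$$R_N\le C\epsilon^rH^2(1+P). \tag{11}$$

Second,
$$P(V^\xi)\le P(V)+|w-v_i|^{-r}+\sum_{j\ne i}\sum_u|u-v_j|^{-r}.$$
There are at most $2s$ added terms. For fixed $i$, (10) shows that each has integral at most $C(1+|v_i|)$ against $\phi_t(w)\pi_V(d\xi)$. Thus, uniformly for $t$ in a compact subset of $[0,\gamma/\lambda)$,
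$$K(P\Phi_t)\le P\,K\Phi_t+CH^2\Phi_t. \tag{12}$$

**Step 3: the weight.** As $\eta\downarrow0$, we have $\nu_{T+2\eta}(v)-\nu_T(v)\le o(1)(1+|v|)$. So we can fix $\eta>0$ with $\lambda(T+2\eta)<\gamma$ and
$$K\Phi_t\le\tfrac34\partial_t\Phi_t\qquad(0\le t\le T+2\eta). \tag{13}$$
Since $\Phi_{t+\eta}=e^{\lambda\eta H}\Phi_t$, a time shift by $\eta$ absorbs powers of $H$. Hence (12) and (13) give, for $t\le T$ and some $C_1>0$,
$$K(P\Phi_{t+\eta})\le\tfrac34\partial_t(P\Phi_{t+\eta})+C_1\partial_t\Phi_{t+2\eta}. \tag{14}$$

To treat $\Theta$, note that $\phi_t$ is bounded and that $\phi_t(v_i')\phi_t(w')=\phi_t(v_i)\phi_t(w)$. It follows that
$$\Theta_t(V^\xi)\le\phi_t(w)\sum_{k\ne i}\Theta_t^k(V)+C\phi_t(w)^\kappa\,\Theta_t^i(V).$$
Consequently, with $C$ independent of $B$,
$$K\Theta_t\le\sum_k\Theta_t^k\Big(C(1+|v_k|)+\frac\lambda2\sum_{i\ne k}H(v_i)\Big).$$
On the other hand,
$$\partial_t\Theta_t=\sum_k\Theta_t^k\Big(B+\kappa\lambda H(v_k)+\lambda\sum_{i\ne k}H(v_i)\Big).$$
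Since $H(v)$ grows quadratically, $K\Theta_t\le\frac12\partial_t\Theta_t$ for $B$ large. Fix such a $B$ and put
$$\Gamma_t=P\Phi_{t+\eta}+8C_1\Phi_{t+2\eta}+\Theta_t .$$
By (13) and (14), $K\Gamma_t\le\frac78\partial_t\Gamma_t$. Hence $\mathcal I\Gamma\le\frac78\Gamma$ on $[0,T]$.

**Step 4: conclusion.** By (9) and (11), inequality (6) gives $h_N\le C\epsilon^r\Gamma+\mathcal Ih_N$. Also $h_N\le4\Phi\le C\Gamma$. Lemma 1(c) now gives the pointwise estimate
$$h_N(t,V)\le C\epsilon^r\,\Gamma_t(V).$$
For each $s$, the function $\Gamma_T$ is integrable in $V$. By (7),
$$D_N(s,\rho)\le C_s\big(\epsilon^r+(\epsilon/\rho)^{d-1}\big).$$
This proves Theorem 2. ∎

## Appendix. Agreement with the conventions of [2]

This appendix only matches our statements with those of [2]. Sections 3 and 4 do not use it.

**The time interval.** In [2, Lemmas 4.1–4.2], each of the four species components of the collision operator is bounded by the triangle inequality. The pair $(\lambda,T)$ is then chosen so that each time-integrated bound has constant below $\frac18$. Summing the four gives $\mathcal I\Phi\le\frac12\Phi$.

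This inequality implies admissibility. Let $V$ consist of $n$ copies of a labelled velocity $v$ and one fixed velocity of the other species. By (4),
$$\frac{\mathcal I\Phi(T,V)}{\Phi_T(V)}=\int_0^T\big(n\nu_\tau(v)+O(1)\big)\,e^{-\lambda(T-\tau)(nH(v)+O(1))}\,d\tau\ \xrightarrow[n\to\infty]{}\ \frac{\nu_T(v)}{\lambda H(v)} .$$

**Representatives.** In [2] the datum $f_0$ is continuous. The Picard iterates of (2) are then continuous, so our $f$ is the continuous solution.

The data $f_{N,0}$ in [2] are $L^\infty$ classes. Choose Borel representatives. Outside a Borel null set, they satisfy the weighted bound and the countably many essential bounds on $|f_{N,0}-f_0|$ over the sets $\Delta_s(1/k)$. Redefine $f_{N,0}=f_0$ on that null subset of the phase space. The hypotheses then hold pointwise.

As in [11, Chapter 5], the operator $\mathcal C_N$ in [2, Remark 4.1] acts on boundary values taken along the flow. Our pointwise values are these boundary values. Indeed, let $F$ be our solution or one of its Picard iterates, started from $0$. At a configuration with exactly one contact, which is strictly incoming, Duhamel's formula gives
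$$F(t,X,V)=\lim_{\theta\downarrow0}F(t-\theta,X-\theta V,V)\qquad(t>0). \tag{15}$$
By (1), up to null sets, these are the only non-overlapping configurations that $\mathcal C_N$ uses.

Finally, the class of $f_N(t)$ does not depend on the chosen representatives. Here we use the classical fact that the hard-sphere flow is defined almost everywhere and preserves Lebesgue measure ([1]; for unequal masses, [2, §3]). The $L^\infty$ formulation already presupposes this fact.

Suppose that $f_{N,0}=0$ almost everywhere and that an iterate $F$ vanishes almost everywhere. The flow is transversal at the contacts above. So, with $(X,V)$ ranging over those contacts, the map $(\theta,t,X,V)\mapsto(t-\theta,X-\theta V,V)$ is a local diffeomorphism. By (15) and Fubini's theorem, the contact values of $F$ vanish almost everywhere, and so does $\mathcal C_NF$. By invariance of the measure, the next iterate vanishes almost everywhere at each time. Induction and linearity prove the claim.
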